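\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}

\begin{document}

\title[Brownian domination of time averages]{Transportation-information inequalities and the domination of time averages by Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

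\begin{abstract}
Transportation-information inequalities give Gaussian bounds on the Laplace transforms of time averages of a Markov process. We strengthen such bounds to comparisons with Brownian motion in the convex order, with no loss in the constant. Let $X$ be a stationary diffusion with Bakry--\'Emery curvature at least $\rho>0$, and let $\Phi$ be any measurable vector-valued observable whose equilibrium law is dominated by a standard Gaussian. We show that $\int_0^t\Phi(X_s)\,\mathrm ds$ is the conditional expectation, given $X$, of a Brownian motion with variance $2/\rho$ per unit time. The constant is optimal and no regularity of $\Phi$ is needed. For an arbitrary reversible Markov process, we show that the $W_2I$ inequality and the logarithmic Sobolev inequality are each equivalent, with the same constant, to a dimension-free Brownian domination at exponential times.
\end{abstract}

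\maketitle

\section{Introduction}

The deviations of time averages of a reversible Markov process are governed by inequalities for the Fisher information. Wu \cite{Wu} and Guillin, L\'eonard, Wu and Yao \cite{GLWY} made this precise. Lacker and Yeung \cite{LY} then identified the quadratic transportation-information inequality $W_2I$ with dimension-free concentration, in parallel with Gozlan's theorem \cite{Gozlan} on Talagrand's inequality. All of these results compare the time average of one real function with a Gaussian variable through exponential test functions.

It is natural to ask whether the comparison holds, with the same variance, for all convex test functions and for many observables at once. Every norm, maximum and moment of the time averages would then be bounded by its exact Gaussian value. This is not a formal consequence of a Laplace bound, since passing from exponentials to convex functions costs a constant factor even on the line \cite{DP}. We show that no factor is lost for positively curved diffusions, however rough the observables are. We also show that none is lost for a real observable of any reversible process, provided the time horizon is exponentially distributed.

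Let $(E,d)$ be a complete separable metric space. Let $(X_t)_{t\ge0}$ be a conservative Markov process on $E$ with c\`adl\`ag paths, semigroup $(P_t)$ and generator $\LL$.

\begin{assumption}
The process is reversible and ergodic for a probability measure $\mu$, and $(P_t)$ is strongly continuous on $L^2(\mu)$. Unless a starting point is indicated, $X_0$ has law $\mu$.
\end{assumption}

Let $\EE$ be the Dirichlet form, with domain $\mathbb D(\EE)$. The Fisher information is
\[
I(\nu\,|\,\mu)=\EE(\sqrt f,\sqrt f)\quad\text{if }\nu=f\mu\text{ and }\sqrt f\in\mathbb D(\EE),
\]
and it is infinite otherwise. Write $W_p$ for the Wasserstein distance and $H$ for relative entropy. We consider the following inequalities, each required for all probability measures $\nu$:
\[
W_pI(C):\quad W_p^2(\nu,\mu)\le C\,I(\nu\,|\,\mu),
\qquad\qquad
\mathrm{LSI}(C):\quad 2H(\nu\,|\,\mu)\le C\,I(\nu\,|\,\mu).
\]
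The space $E^n$ carries the $\ell^2$-metric, and $\mathbf X=(X^1,\dots,X^n)$ consists of $n$ independent copies of $X$.

For integrable random vectors, $U\preceq U'$ means that $\E F(U)\le\E F(U')$ for all convex $F$. The letters $G$ and $B$ denote a standard Gaussian vector and a standard Brownian motion of the appropriate dimension. A measurable map $\Phi:E^n\to\R^m$ is \emph{Gaussian dominated} if $\Phi(\mathbf X_0)\preceq G$. This is a condition on the law of $\Phi$ alone. It implies that $\Phi$ is centered and square integrable.

\begin{example}\label{ex}
Let $E$ be a complete connected Riemannian manifold without boundary. Let $\mu(\mathrm dx)=e^{-V(x)}\mathrm dx$ with $V$ smooth, and let $\LL=\Delta-\nabla V\cdot\nabla$. We say that the diffusion has \emph{curvature at least $\rho>0$} if $\Ric+\nabla^2V\ge\rho$. This condition passes to $E^n$, and it implies $\mathrm{LSI}(4/\rho)$ and $W_2I(4/\rho^2)$ \cite{BGL,GLWY}.
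\end{example}

\subsection{A known characterization of $W_2I$}

\begin{theorem}[\cite{LY}]\label{th:LY}
Assume that $\mu$ has a finite second moment, and let $C>0$. The following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies $W_2I(C)$.
\item For every $n$, $\mu^{\otimes n}$ satisfies $W_1I(C)$.
\item For every $n$, all $r,t>0$, every centered $1$-Lipschitz $f:E^n\to\R$, and every initial law $\nu=g\mu^{\otimes n}$ with $g\in L^2(\mu^{\otimes n})$,
\[
\PP_\nu\Big(\frac1t\int_0^tf(\mathbf X_s)\dd s\ge r\Big)\le\|g\|_{L^2(\mu^{\otimes n})}\,e^{-tr^2/C}.
\]
\end{enumerate}
\end{theorem}

\subsection{Sharp domination by Brownian motion}

Our main result replaces the deviation bound by a coupling.

\begin{theorem}\label{th:main}
Let $X$ be a diffusion with curvature at least $\rho>0$. Let $\Phi:E\to\R^m$ be Gaussian dominated, and let $T>0$. On an extension of the probability space there is a standard Brownian motion $(B_t)_{t\le T}$ in $\R^m$ such that, for each $t\in[0,T]$,
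\begin{equation}\label{eq:main}
\int_0^t\Phi(X_s)\dd s=\sqrt{\frac2\rho}\;\E\big[B_t\,\big|\,(X_s)_{s\le T}\big]\quad\text{a.s.}
\end{equation}
In particular, for every $t>0$,
\begin{equation}\label{eq:cx}
\frac1t\int_0^t\Phi(X_s)\dd s\preceq\sqrt{\frac{2}{\rho t}}\;G .
\end{equation}
\end{theorem}

The constant does not depend on $m$ or on the dimension of $E$, and the theorem applies unchanged to $\mathbf X$. It cannot be improved. Indeed, for $V(x)=\rho x^2/2+\mathrm{const}$ on $\R$ and $\Phi(x)=\sqrt\rho\,x$, the left side of \eqref{eq:main} has variance $2t/\rho-2(1-e^{-\rho t})/\rho^2$. Here are three consequences.

\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{th:main}, let $t>0$, and put $\sigma=\sqrt{2/(\rho t)}$.
\begin{enumerate}
\item If $\Phi:E\to\R^m$ is Gaussian dominated and $\Theta\subset\R^m$ is nonempty, then
\[
\E\sup_{\theta\in\Theta}\frac1t\int_0^t\langle\theta,\Phi(X_s)\rangle\dd s\le\sigma\,\E\sup_{\theta\in\Theta}\langle\theta,G\rangle .
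\]
\item If $f:E\to\R$ is Gaussian dominated and $r>0$, then
\[
\PP\Big(\frac1t\int_0^tf(X_s)\dd s\ge r\Big)\le e\,\PP(\sigma G\ge r)\le\frac{e}{r\sqrt{\pi\rho t}}\,e^{-\rho tr^2/4}.
\]
\item Let $A_1,\dots,A_q$ be any measurable partition of $E$ into $q\ge2$ sets of equal measure. Let $\ell_i$ be the fraction of $[0,t]$ that $X$ spends in $A_i$. Then
\[
\Big(\ell_i-\frac1q\Big)_{i\le q}\preceq\frac{(1-1/q)\,\sigma}{\E\max_{i\le q}G_i}\;G.
\]
\end{enumerate}
\end{corollary}

Chaining gives (1) only up to a universal factor. The Feynman--Kac method gives the exponential in (2), but not the decaying prefactor.

\subsection{New characterizations of $W_2I$ and of the logarithmic Sobolev inequality}

The next result uses only the standing assumptions, so it covers jump processes. It shows that $W_2I$ and the logarithmic Sobolev inequality express the same property of time averages, for two different classes of observables.

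\begin{theorem}\label{th:char}
Let $C>0$, and consider either of two settings:
\begin{itemize}
\item[(a)] $\mu$ has a finite second moment, $(\star_C)$ stands for $W_2I(C)$, and a map on $E^n$ is admissible if it is centered and $1$-Lipschitz.
\item[(b)] $(\star_C)$ stands for $\mathrm{LSI}(C)$, and a map on $E^n$ is admissible if it is Gaussian dominated.
\end{itemize}
In each setting the following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies $(\star_C)$.
\item For every $n$, every admissible $f:E^n\to\R$, and every exponential time $\tau$ independent of $\mathbf X$ and $B$,
\[
\int_0^\tau f(\mathbf X_s)\dd s\preceq\sqrt{C/2}\;B_\tau .
\]
\end{enumerate}
They imply the following statement, with a universal constant $K$:
\begin{enumerate}
\item[(3)] For all $n,m$, every $t>0$ and every admissible $\Phi:E^n\to\R^m$,
\[
\int_0^t\Phi(\mathbf X_s)\dd s\preceq K\sqrt{C/2}\;B_t .
\]
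\end{enumerate}
Conversely, if \textup{(3)} holds for some $K$, then $\mu$ satisfies $(\star_{K^2C})$.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} says that, for diffusions with curvature at least $\rho$, statement (3) of setting (b) holds with $C=4/\rho$ and $K=1$. By the converse above, this strengthens the Bakry--\'Emery theorem and retains its optimal constant. We have not been able to decide whether $(\star_C)$ alone gives (3) with $K=1$. Without curvature, our sharp results are limited to real observables and exponential times.
\end{remark}

\subsection{An isoperimetric inequality for vector-valued maps}

For a square integrable random vector $U$ in $\R^m$, or for its law, define the maximal correlation
\[
w(U)=\sup\E\langle U,G\rangle ,
\]
where the supremum is over all couplings of $U$ and $G$. Write $\|\cdot\|_1$ for the trace norm of a linear map, $Du$ for the differential of $u$, and $u_\#\mu$ for the image of $\mu$ under $u$.

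\begin{proposition}\label{pr:iso}
Assume curvature at least $\rho>0$. For all $u\in L^2(\mu;\R^m)$ and $t>0$,
\begin{equation}\label{eq:noise}
\int_Ew\big(u_\#P_t(x,\cdot)\big)\,\mu(\mathrm dx)\ge\sqrt{1-e^{-2\rho t}}\;w(u_\#\mu).
\end{equation}
For all $u\in C_c^\infty(E;\R^m)$,
\begin{equation}\label{eq:iso}
\sqrt\rho\;w(u_\#\mu)\le\int_E\|Du\|_1\dd\mu .
\end{equation}
\end{proposition}

By duality, \eqref{eq:iso} writes each Gaussian dominated observable as the divergence of a matrix field of operator norm at most $\rho^{-1/2}$. This field takes the place of the gradient of the solution of the Poisson equation. Proposition \ref{pr:iso} is a tool here, and we claim no priority for it or for the lemmas of Section \ref{se:iso}. We give complete proofs because we know of no published source.

\subsection{Related literature}

Convex comparison of additive functionals through the forward-backward martingales of Lyons and Zheng \cite{LZ} is an established method; see Klein, Ma and Privault \cite{KMP} and Guillin, L\'eonard, Wang and Wu \cite{GLWW}. It is usually applied to Lipschitz observables, for which positive curvature bounds the gradient of the solution of the Poisson equation. The content of Theorem \ref{th:main} is that the equilibrium law of the observable suffices.

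The passage from Laplace bounds to the convex order, up to a universal factor, is the subgaussian comparison theorem of van Handel \cite{vH}. A short proof was given by Song and Talagrand \cite{ST}. We use it only for statement (3) of Theorem \ref{th:char}.

\begin{theorem}[\cite{vH,ST}]\label{th:vH}
There is a universal constant $K$ such that $U\preceq KG$ whenever $U$ is a random vector in $\R^m$ with $\E e^{\langle\theta,U\rangle}\le e^{|\theta|^2/2}$ for all $\theta$.
\end{theorem}

For $m=1$, inequality \eqref{eq:iso} is the coarea form of the isoperimetric theorem of Bakry and Ledoux \cite{BL}. For maps from Gauss space to the vertices of a regular simplex, its analogue is the multi-bubble inequality of Milman and Neeman \cite{MN}. The Hessian formula \eqref{eq:hess} below appears in their work for that case. The martingale argument for \eqref{eq:noise} follows the scalar arguments of Barthe and Maurey \cite{BM} and Eldan \cite{Eldan}.

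\subsection{Organization of the paper}

Section \ref{se:main} derives Theorem \ref{th:main} and Corollary \ref{cor} from Proposition \ref{pr:iso}. Section \ref{se:iso} proves that proposition. Section \ref{se:char} is independent of both and proves Theorem \ref{th:char}.

\section{The domination by Brownian motion}\label{se:main}

We record some elementary properties of $w$. It is nonnegative and positively homogeneous. It is unchanged by translations and by isometric embeddings into a larger Euclidean space. For a matrix $M$, the singular value decomposition gives $w(MG)=\|M\|_1$. Gluing of couplings and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cont}
|w(U)-w(U')|\le\sqrt m\;\big(\E|U-U'|^2\big)^{1/2}.
\end{equation}
Finally, for jointly distributed $Z$ and $U$,
\begin{equation}\label{eq:pair}
Z\preceq G\quad\Longrightarrow\quad\E\langle Z,U\rangle\le w(U).
\end{equation}
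Indeed, Strassen's theorem provides a coupling with $\E[G\,|\,Z]=Z$. If $G$ and $U$ are taken conditionally independent given $Z$, then $\E\langle Z,U\rangle=\E\langle G,U\rangle$.

In this section and the next, $X$ is a diffusion with curvature at least $\rho$. We identify vector fields with $1$-forms, and write $\delta\alpha=-\operatorname{div}\alpha+\langle\nabla V,\alpha\rangle$ for the adjoint of the gradient in $L^2(\mu)$.

\begin{lemma}\label{le:kernel}
Let $\Phi:E\to\R^m$ be Gaussian dominated. There is a measurable field of linear maps $J(x):T_xE\to\R^m$ with $\|J(x)\|_{\mathrm{op}}\le\rho^{-1/2}$ whose rows satisfy $\delta J_i=\Phi_i$ in the sense of distributions.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pair} and \eqref{eq:iso} to $\pm u$, for $u\in C_c^\infty(E;\R^m)$. This gives
\[
\Big|\int\langle\Phi,u\rangle\dd\mu\Big|\le\rho^{-1/2}\int\|Du\|_1\dd\mu .
\]
Thus $Du\mapsto\int\langle\Phi,u\rangle\dd\mu$ is a well defined functional of norm at most $\rho^{-1/2}$ on a subspace of the $L^1$ space of matrix fields with the trace norm. Extend it by the Hahn--Banach theorem. The dual of the trace norm is the operator norm, so the extension is represented by a field $J$ with the stated bound. It satisfies $\int\langle\Phi,u\rangle\dd\mu=\int\langle J,Du\rangle\dd\mu$ for all $u$.
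\end{proof}

For a smooth compactly supported $1$-form $\alpha$, put
\[
M^\alpha_t=\int_0^t\alpha(X_s)\circ\mathrm dX_s+\int_0^t\delta\alpha(X_s)\dd s ,
\]
where the first term is the Stratonovich line integral. By It\^o's formula, $M^\alpha$ is a continuous martingale in the filtration of $X$, with
\begin{equation}\label{eq:bracket}
\langle M^\alpha,M^\beta\rangle_t=2\int_0^t\langle\alpha,\beta\rangle(X_s)\dd s .
\end{equation}
By stationarity, $\alpha\mapsto M^\alpha$ extends continuously to all $\alpha\in L^2(\mu)$, and \eqref{eq:bracket} persists. The reversed process $\widehat X_s=X_{T-s}$ has the law of $X$. Let $\widehat M^\alpha$ be the same functional of $\widehat X$. We need the Lyons--Zheng identity for forms that are neither smooth nor exact.

\begin{lemma}\label{le:LZ}
If $\alpha\in L^2(\mu)$ and $\delta\alpha\in L^2(\mu)$, then for $t\le T$,
\[
2\int_0^t\delta\alpha(X_s)\dd s=M^\alpha_t+\widehat M^\alpha_T-\widehat M^\alpha_{T-t}\quad\text{a.s.}
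\]
\end{lemma}

\begin{proof}
For smooth compactly supported $\alpha$, this holds because the Stratonovich integral changes sign under time reversal. Both sides are continuous, with values in $L^2(\PP)$, for the norm $\|\alpha\|_{L^2(\mu)}+\|\delta\alpha\|_{L^2(\mu)}$. So it suffices to show that smooth compactly supported forms are dense for this norm.

By completeness there are cutoffs $\chi_k\in C_c^\infty(E)$ with $0\le\chi_k\le1$, $\chi_k\to1$ and $|\nabla\chi_k|\le1/k$. Since $\delta(\chi_k\alpha)=\chi_k\delta\alpha-\langle\nabla\chi_k,\alpha\rangle$, we may assume that $\alpha$ has compact support. A partition of unity and Friedrichs mollification in charts finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $J$ from Lemma \ref{le:kernel}. Let $M$ and $\widehat M$ be the $\R^m$-valued martingales associated with its rows. The matrix $R=(\mathrm{Id}-\rho JJ^\top)^{1/2}$ is well defined. Let $N$ be a Brownian motion in $\R^m$ independent of $X$, and set
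\[
B^+_t=\sqrt{\rho/2}\,M_t+\int_0^tR(X_s)\dd N_s,
\qquad
\widehat B_t=\sqrt{\rho/2}\,\widehat M_t+\int_0^tR(\widehat X_s)\dd N_s .
\]
By \eqref{eq:bracket} and L\'evy's theorem, these are standard Brownian motions in the filtrations of $(X,N)$ and $(\widehat X,N)$, respectively. Hence $B^-_t=\widehat B_T-\widehat B_{T-t}$ also has the law of a standard Brownian motion on $[0,T]$.

Let $B$ be $B^+$ or $B^-$ according to an independent fair coin. Then $B$ is a standard Brownian motion. The integrals against $N$ have conditional mean zero given $X$. Therefore Lemma \ref{le:LZ} gives
\[
\E[B_t\,|\,X]=\frac12\sqrt{\frac\rho2}\,\big(M_t+\widehat M_T-\widehat M_{T-t}\big)=\sqrt{\frac\rho2}\int_0^t\Phi(X_s)\dd s .
\]
This is \eqref{eq:main}, and \eqref{eq:cx} follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is \eqref{eq:cx} applied to the support function of $\Theta$.

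For (2), let $Y=(\sigma t)^{-1}\int_0^tf(X_s)\dd s$, so that $Y\preceq G$. Put $z=r/\sigma$, $Q(y)=\PP(G\ge y)$ and $h=-Q'(z)/Q(z)$. By log-concavity, $Q(y)\le Q(z)e^{-h(y-z)}$ for all $y$. With $a=z-1/h$,
\[
\PP(Y\ge z)\le h\,\E(Y-a)_+\le h\,\E(G-a)_+=h\int_a^\infty Q(y)\dd y\le e\,Q(z).
\]
The second inequality in (2) is the standard bound $Q(z)\le e^{-z^2/2}/(z\sqrt{2\pi})$.

For (3), let $\iota$ be the index of the largest coordinate of $G\in\R^q$, and put $b=(1-1/q)^{-1}\E\max_iG_i$. By symmetry, $\E[G\,|\,\iota]=b\,(e_\iota-\mathbf 1/q)$. Hence the map equal to $b\,(e_i-\mathbf 1/q)$ on $A_i$ is Gaussian dominated, and \eqref{eq:cx} applies to it.
\end{proof}

\section{The isoperimetric inequality}\label{se:iso}

We first show that $w^2$ is superadditive. This bounds the Hessian of $w$ with respect to the law, and It\^o's formula then gives \eqref{eq:noise}. Write $\gamma$ for the standard Gaussian measure. For a positive definite matrix $A$, put $|\alpha|_{A^{-1}}^2=\langle A^{-1}\alpha,\alpha\rangle$.

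We use the following case of the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 4.1]{Demailly}. Let $Y$ be a Stein manifold of dimension $m$ with a K\"ahler metric $\omega$, not necessarily complete. Let $\varphi$ be smooth and strictly plurisubharmonic, and let $\mathcal C=[i\partial\bar\partial\varphi,\Lambda_\omega]$ be the curvature operator. If $g$ is a smooth $\bar\partial$-closed $(m,2)$-form for which the right side below is finite, then there is an $(m,1)$-form $v$ with $\bar\partial v=g$ and
\begin{equation}\label{eq:dem}
\int_Y|v|_\omega^2\,e^{-\varphi}\dd V_\omega\le\int_Y\langle\mathcal C^{-1}g,g\rangle_\omega\,e^{-\varphi}\dd V_\omega .
\end{equation}
In an orthonormal frame in which $i\partial\bar\partial\varphi$ is diagonal with entries $\lambda_j$, the operator $\mathcal C$ multiplies the $(j,k)$ component of $g$ by $\lambda_j+\lambda_k$.

\begin{lemma}\label{le:hor}
Let $F:\R^m\to\R$ be smooth and convex, with $\nabla F$ a diffeomorphism of $\R^m$. Put $A=\nabla^2F$, and assume that $\int\tr A\dd\gamma<\infty$. Let $\alpha$ be a smooth $1$-form with $\int|\alpha|_{A^{-1}}^2\dd\gamma<\infty$. Then
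\begin{equation}\label{eq:hor}
\inf_{\zeta\in C_c^\infty(\R^m)}\int|\alpha+\nabla\zeta|_{A^{-1}}^2\dd\gamma\le\int\sum_{j<k}\frac{(\mathrm d\alpha)_{jk}^2}{a_j+a_k}\dd\gamma .
\end{equation}
Here $a_j$ are the eigenvalues of $A(x)$, and the components $(\mathrm d\alpha)_{jk}=\partial_j\alpha_k-\partial_k\alpha_j$ are taken at each point in a corresponding orthonormal eigenbasis.
\end{lemma}

\begin{proof}
Assume that the right side is finite and that $m\ge2$. Let $Y=\mathbb C^m/i\mathbb Z^m\simeq(\mathbb C^*)^m$, with coordinates $z=x+iy$. Take
\[
\omega=i\partial\bar\partial F(x),\qquad\varphi=|x|^2/2,\qquad
g=\bar\partial\Big(\sum_j\alpha_j(x)\,\mathrm d\bar z_j\wedge\mathrm dz_1\wedge\dots\wedge\mathrm dz_m\Big).
\]
In an eigenbasis of $A(x)$ we have $|\mathrm d\bar z_j|_\omega^2=4/a_j$ and $\lambda_j=1/a_j$. The coefficient of $\mathrm d\bar z_j\wedge\mathrm d\bar z_k\wedge\mathrm dz_1\wedge\dots\wedge\mathrm dz_m$ in $g$ is $(\mathrm d\alpha)_{jk}/2$. Moreover, $|\mathrm dz_1\wedge\dots\wedge\mathrm dz_m|_\omega^2\dd V_\omega$ is a constant multiple of Lebesgue measure. Denoting the coefficients of $v$ by $v_j$, the two integrands in \eqref{eq:dem} are therefore the same constant multiple of
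\[
e^{-|x|^2/2}\sum_j\frac{|v_j|^2}{a_j}\qquad\text{and}\qquad e^{-|x|^2/2}\sum_{j<k}\frac{(\mathrm d\alpha)_{jk}^2}{a_j+a_k}.
\]
Average the coefficients of $v$ in $y$ and take real parts. We obtain a real $1$-form $\beta$ on $\R^m$ with $\mathrm d\beta=\mathrm d\alpha$, such that $\int|\beta|_{A^{-1}}^2\dd\gamma$ is at most the right side of \eqref{eq:hor}. When $m=1$, take $\beta=0$.

By Poincar\'e's lemma, $\beta=\alpha+\nabla\zeta$ for some $\zeta\in H^1_{\mathrm{loc}}$, and the energy $\int|\nabla\zeta|_{A^{-1}}^2\dd\gamma$ is finite. It remains to approximate $\zeta$ in this energy by test functions. By truncation, we may assume that $\zeta$ is bounded. Fix $\chi\in C_c^\infty(\R^m)$ equal to $1$ near the origin. The functions $\chi_R=\chi(\nabla F/R)$ have compact support and tend to $1$, and
\[
\int|\nabla\chi_R|_{A^{-1}}^2\dd\gamma\le R^{-2}\|\nabla\chi\|_\infty^2\int\tr A\dd\gamma\longrightarrow0 .
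\]
So $\chi_R\zeta\to\zeta$ in energy, and mollification completes the proof.
\end{proof}

\begin{lemma}\label{le:concave}
For every square integrable random vector $U$ in $\R^m$, the function $S\mapsto w(S^{1/2}U)^2$ is concave on the positive semidefinite matrices. Consequently, for jointly distributed square integrable vectors $U_1$ and $U_2$,
\begin{equation}\label{eq:super}
w\big((U_1,U_2)\big)^2\ge w(U_1)^2+w(U_2)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal W(S)=w(S^{1/2}U)$. This is the maximal correlation between $U$ and the centered Gaussian law $\gamma_S$ with covariance $S$. By \eqref{eq:cont}, $\mathcal W$ is continuous, and we may assume that the law $\eta$ of $U$ has a smooth positive density.

It suffices to show that, at each positive definite $S_0$ and in each direction, the upper second symmetric derivative of $\mathcal W^2$ is nonpositive. Replacing $U$ by $S_0^{1/2}U$, we may take $S_0=\mathrm{Id}$. Let $S_t=\mathrm{Id}+tD$ with $D$ symmetric.

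Let $\nabla F$ be the Brenier map from $\gamma$ to $\eta$. Between smooth positive densities on $\R^m$, this map is a smooth diffeomorphism \cite{CF}. Put $A=\nabla^2F$. We have $\nabla F\in L^2(\gamma)$, and thus $F\in L^2(\gamma)$. Since $A\ge0$, integration by parts against cutoffs shows that $A$ is $\gamma$-integrable against every polynomial. In particular,
\[
w:=\mathcal W(\mathrm{Id})=\int\langle x,\nabla F\rangle\dd\gamma=\int\tr A\dd\gamma\in(0,\infty).
\]
Define $b=w^{-1}\int\tr(AD)\dd\gamma$. The density of $\gamma_{S_t}$ with respect to $\gamma$ is a smooth $L^2(\gamma)$-valued function of $t$ near $0$. The heat equation and integration by parts therefore give
\[
\int F\dd\gamma_{S_t}=\int F\dd\gamma+\frac{t\,bw}2+\frac{t^2}8\int\big(\langle ADx,Dx\rangle-\tr(AD^2)\big)\dd\gamma+o(t^2).
\]

Fix $\zeta\in C_c^\infty(\R^m)$. Put $\chi=\zeta\circ\nabla F^*$ and $F_t=(F^*-t\chi)^*$, where $*$ denotes the Legendre transform. For small $t$, the function $F^*-t\chi$ still has a positive definite Hessian, and $F_t=F$ outside a fixed compact set. By the implicit function theorem, uniformly on $\R^m$,
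\[
F_t=F+t\zeta+\frac{t^2}2|\nabla\zeta|_{A^{-1}}^2+O(t^3).
\]
Also $\int\zeta\dd\gamma_{S_t}=\int\zeta\dd\gamma+\frac t2\int\langle Dx,\nabla\zeta\rangle\dd\gamma+O(t^2)$, and $\int\chi\dd\eta=\int\zeta\dd\gamma$. Young's inequality gives
\[
\mathcal W(S_t)\le\int F_t\dd\gamma_{S_t}+\int(F^*-t\chi)\dd\eta,
\]
with equality at $t=0$. Collecting terms,
\begin{equation}\label{eq:second}
\mathcal W(S_t)\le w+\frac{t\,bw}2+\frac{t^2}8\int\big(|ADx+2\nabla\zeta|_{A^{-1}}^2-\tr(AD^2)\big)\dd\gamma+o(t^2).
\end{equation}

Apply Lemma \ref{le:hor} to $\alpha=ADx$. The third derivatives of $F$ cancel in $\mathrm d\alpha$, so $(\mathrm d\alpha)_{jk}=(a_k-a_j)D_{jk}$ in an eigenbasis of $A$. Hence
\[
\sum_{j<k}\frac{(\mathrm d\alpha)_{jk}^2}{a_j+a_k}\le\sum_{j<k}(a_j+a_k)D_{jk}^2\le\tr\big(A(D-b\,\mathrm{Id})^2\big).
\]
The last expression has integral $\int\tr(AD^2)\dd\gamma-b^2w$. Given $\varepsilon>0$, we can therefore choose $\zeta$ in \eqref{eq:second} so that
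\[
\mathcal W(S_t)\le w\Big(1+\frac{bt}2-\frac{b^2t^2}8+\varepsilon t^2\Big)+o(t^2).
\]
Squaring gives $\mathcal W(S_t)^2\le w^2(1+bt+2\varepsilon t^2)+o(t^2)$. Since $\varepsilon$ is arbitrary, concavity follows.

The concave function $\mathcal W^2$ is homogeneous of degree one, hence superadditive. To obtain \eqref{eq:super}, apply this to $U=(U_1,U_2)$ and the two coordinate projections.
\end{proof}

Now fix linearly independent vectors $y_1,\dots,y_q$. For $p$ in the probability simplex of $\R^q$, put
\[
W(p)=w\Big(\sum_ip_i\delta_{y_i}\Big).
\]
By \eqref{eq:cont}, $W$ is continuous and bounded.

\begin{lemma}\label{le:hess}
The function $W$ is smooth on the open simplex. Let $p$ belong to the open simplex, and let $g_1,\dots,g_q\in\R^k$ be such that the law $\sum_ip_i\delta_{g_i}$ is dominated by that of $G$ in the convex order. Define $\xi^l=(p_ig_{il})_{i\le q}$ for $l\le k$. Then
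\[
\sum_{l=1}^k\nabla^2W(p)[\xi^l,\xi^l]\ge-W(p).
\]
\end{lemma}

\begin{proof}
For a positive semidefinite $q\times q$ matrix $\Sigma$ and $c\in\R^q$, let
\[
\Psi_\Sigma(c)=\int\max_i(z_i+c_i)\,\gamma_\Sigma(\mathrm dz),
\qquad
W_\Sigma(p)=\inf_c\big(\Psi_\Sigma(c)-\langle p,c\rangle\big).
\]
By Kantorovich duality, $W_\Sigma(p)=w(\sum_ip_i\delta_{v_i})$ for any vectors $v_i$ with Gram matrix $\Sigma$.

Let $\Sigma$ be the Gram matrix of the $y_i$, which is positive definite. Then $\Psi_\Sigma(c)$ is jointly smooth in $c$ and in the matrix near $\Sigma$. Its partial derivative in $c_i$ is the probability that the maximum is attained at $i$. Its Hessian in $c$ has zero row sums and strictly negative off-diagonal entries, so it is positive definite on $\mathbf 1^\perp$.

Since $\Psi_\Sigma(c)\ge\max_ic_i$ and all $p_i>0$, the infimum is attained at a unique $c\in\mathbf 1^\perp$. This minimizer depends smoothly on $(p,\Sigma)$. Let $L$ be the Hessian of $\Psi_\Sigma$ there, and let $L^{-1}$ be its inverse on $\mathbf 1^\perp$. Legendre duality gives
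\begin{equation}\label{eq:hess}
\nabla^2W(p)[\xi,\xi]=-\langle\xi,L^{-1}\xi\rangle,\qquad\xi\in\mathbf 1^\perp .
\end{equation}
The heat equation and the envelope theorem give $\frac{\mathrm d}{\mathrm ds}W_{\Sigma+s\Gamma}(p)\big|_{s=0}=\frac12\tr(\Gamma L)$. For $\Gamma\ge0$ and $s\ge0$, inequality \eqref{eq:super} reads $W_{\Sigma+s\Gamma}^2\ge W_\Sigma^2+sW_\Gamma^2$. Differentiating at $s=0$,
\begin{equation}\label{eq:AF}
W_\Gamma(p)^2\le W(p)\tr(\Gamma L).
\end{equation}

Convex domination forces $\sum_ip_ig_i=0$, so $\xi^l\in\mathbf 1^\perp$. Define $h_i\in\R^k$ by $h_{il}=(L^{-1}\xi^l)_i$, and let $\Gamma$ be the Gram matrix of the $h_i$. Then
\[
Q:=\sum_l\langle\xi^l,L^{-1}\xi^l\rangle=\tr(\Gamma L)=\sum_ip_i\langle g_i,h_i\rangle .
\]
By \eqref{eq:pair} and \eqref{eq:AF}, $Q\le W_\Gamma(p)\le\sqrt{W(p)\,Q}$. Thus $Q\le W(p)$, and \eqref{eq:hess} completes the proof.
\end{proof}

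\begin{proof}[Proof of Proposition \ref{pr:iso}]
By \eqref{eq:cont} and the invariance of $\mu$, both sides of \eqref{eq:noise} are continuous in $u\in L^2(\mu)$. We may thus assume that $u=y_i$ on the cells $A_i$ of a finite partition with $\mu(A_i)>0$. Replacing $y_i$ by $(y_i,\varepsilon e_i)\in\R^{m+q}$ and letting $\varepsilon\to0$ at the end, we may also assume that the $y_i$ are linearly independent. Let
\[
p(s,x)=\big(P_s\mathbf 1_{A_i}(x)\big)_{i\le q}.
\]
For $s>0$, this function is smooth and takes values in the open simplex.

Curvature enters through the Bismut--Elworthy--Li formula \cite{EL,Wang}. For bounded measurable $f$,
\[
\nabla P_sf(x)=\E_x[f(X_s)Z],
\qquad
Z=\frac1{\sqrt2}\int_0^sa(r)\,Q_r^\top\dd\beta_r .
\]
Here $\beta$ is the driving Brownian motion in $T_xE$, and $a$ is any continuous function with $\int_0^sa=1$. The adapted matrix $Q_r$ is the damped parallel transport read in $T_xE$, and $\|Q_r\|_{\mathrm{op}}\le e^{-\rho r}$. Choose $a(r)$ proportional to $e^{2\rho r}$, so that
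\[
\frac12\int_0^sa(r)^2e^{-2\rho r}\dd r=\frac{\rho}{e^{2\rho s}-1}=:\kappa(s).
\]
As in the proof of Theorem \ref{th:main}, we can add to $Z$ an integral against an independent Brownian motion and obtain a Gaussian vector with covariance $\kappa(s)\mathrm{Id}$. Hence $Z\preceq\sqrt{\kappa(s)}\,G$.

We have $\nabla p_i(s,x)=\sqrt{\kappa(s)}\,p_i(s,x)\,g_i$, where $g_i=\kappa(s)^{-1/2}\,\E_x[Z\,|\,X_s\in A_i]$. By Jensen's inequality, these $g_i$ satisfy the hypothesis of Lemma \ref{le:hess}. Therefore, in an orthonormal basis of $T_xE$,
\begin{equation}\label{eq:drift}
\sum_l\nabla^2W(p)[\partial_lp,\partial_lp]\ge-\kappa(s)\,W(p),\qquad p=p(s,x).
\end{equation}

Fix $T>t$. The process $p(T-s,X_s)$, $0\le s\le T-t$, is a continuous martingale. By It\^o's formula, the drift of $W(p(T-s,X_s))$ is the left side of \eqref{eq:drift}, evaluated at $(T-s,X_s)$. Since $\kappa$ is the logarithmic derivative of $s\mapsto\sqrt{1-e^{-2\rho s}}$, the process
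\[
\frac{W(p(T-s,X_s))}{\sqrt{1-e^{-2\rho(T-s)}}},\qquad0\le s\le T-t,
\]
is a bounded local submartingale, hence a submartingale. Taking expectations,
\[
\frac{\int W(p(t,x))\,\mu(\mathrm dx)}{\sqrt{1-e^{-2\rho t}}}\ge\frac{\int W(p(T,x))\,\mu(\mathrm dx)}{\sqrt{1-e^{-2\rho T}}} .
\]
As $T\to\infty$, $p(T,\cdot)$ converges in $L^2(\mu)$ to $(\mu(A_i))_i$. This proves \eqref{eq:noise}.

Now let $u\in C_c^\infty(E;\R^m)$. By It\^o's formula, under $\PP_x$ the law of $(u(X_t)-u(x))/\sqrt{2t}$ converges in $W_2$ to that of $Du(x)G$ as $t\to0$. Its second moment is bounded uniformly in $x$ and $t\le1$. By \eqref{eq:cont},
\[
\frac{w(u_\#P_t(x,\cdot))}{\sqrt{2t}}\longrightarrow\|Du(x)\|_1
\]
boundedly. Dividing \eqref{eq:noise} by $\sqrt{2t}$ and letting $t\to0$ gives \eqref{eq:iso}.
\end{proof}

\section{General reversible processes and the proof of Theorem \ref{th:char}}\label{se:char}

We return to the standing assumptions. Reversibility forces an additive functional, stopped at an exponential time, to be a mixture of exponential variables of either sign. This is a relative of the classical representation of hitting times of reversible chains \cite{Keilson}.

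\begin{lemma}\label{le:exp}
Let $f:E\to\R$ be bounded, measurable and centered, and let $C>0$. The following are equivalent:
\begin{enumerate}
\item $\big(\int f\dd\nu\big)^2\le C\,I(\nu\,|\,\mu)$ for every probability measure $\nu$.
\item $\int_0^\tau f(X_s)\dd s\preceq\sqrt{C/2}\,B_\tau$ for every independent exponential time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ have rate $\lambda$. Put $Y=\int_0^\tau f(X_s)\dd s$ and $a=\sqrt{C/(4\lambda)}$. The variable $\sqrt{C/2}\,B_\tau$ has the law of $a\epsilon\mathbf e$, where $\epsilon$ is a fair sign and $\mathbf e$ is an independent standard exponential variable.

Assume (1). Equip $\mathbb D(\EE)$ with the inner product $\EE_\lambda(g,h)=\EE(g,h)+\lambda\int gh\dd\mu$. The operator $Sg=(\lambda-\LL)^{-1}(fg)$ satisfies $\EE_\lambda(Sg,h)=\int fgh\dd\mu$, so it is self-adjoint. Apply (1) with $\nu$ proportional to $g^2\mu$, and use $\EE(|g|,|g|)\le\EE(g,g)$. This gives
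\[
\Big|\int fg^2\dd\mu\Big|\le\sqrt{C\,\EE(g,g)}\;\|g\|_{L^2(\mu)}\le a\,\EE_\lambda(g,g).
\]
Hence $\|S\|\le a$. Let $\xi$ be independent of $\mathbf e$, with law the spectral measure of $S$ at the unit vector $\lambda^{-1/2}\mathbf 1$. Kac's moment formula \cite{FP} gives
\[
\E Y^k=k!\int S^k\mathbf 1\dd\mu=k!\,\lambda^{-1}\EE_\lambda(S^k\mathbf 1,\mathbf 1)=\E(\xi\mathbf e)^k,\qquad k\ge0 .
\]
These moments determine the law, so $Y$ is distributed as $\xi\mathbf e$. Since $|\xi|\le a$ and $\E\xi=\E Y=0$, we have $\xi\preceq a\epsilon$. Conditioning on $\mathbf e$ proves (2).

Assume (2), and let $|\theta|<1/a$. Then
\[
\lambda\int_0^\infty e^{-\lambda t}\big\langle\mathbf 1,e^{t(\LL+\theta f)}\mathbf 1\big\rangle_{L^2(\mu)}\dd t=\E e^{\theta Y}<\infty .
\]
The Feynman--Kac semigroup preserves positivity, so the integral stays finite when $\mathbf 1$ is replaced by any bounded function. Bounded functions are dense in $L^2(\mu)$. The spectral theorem therefore gives $\LL+\theta f\le\lambda$, and so $\theta\int f\dd\nu\le\lambda+I(\nu\,|\,\mu)$ for all $\nu$. Letting $\theta\to\pm1/a$ and optimizing over $\lambda$ proves (1).
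\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
We first show that $(\star_C)$ is equivalent to the following property:
\begin{equation}\label{eq:TI}
\Big(\int f\dd\nu\Big)^2\le C\,I(\nu\,|\,\mu^{\otimes n})
\quad\text{for all $n$, all $\nu$, and all bounded admissible $f:E^n\to\R$.}
\end{equation}
In setting (a), this is Theorem \ref{th:LY} combined with Kantorovich duality.

Consider setting (b). If $f$ is Gaussian dominated, then $\int e^{\theta f}\dd\mu^{\otimes n}\le e^{\theta^2/2}$ for all $\theta$. The entropy inequality gives $(\int f\dd\nu)^2\le2H(\nu\,|\,\mu^{\otimes n})$. Since $\mathrm{LSI}(C)$ tensorizes \cite{BGL}, it implies \eqref{eq:TI}.

Conversely, assume \eqref{eq:TI}. Let $\nu=g\mu$, let $0<h<H(\nu\,|\,\mu)$, and put
\[
A_n=\Big\{x\in E^n:\sum_{i=1}^n\log g(x_i)\ge nh\Big\}.
\]
Then $\mu^{\otimes n}(A_n)\le e^{-nh}$, while $\nu^{\otimes n}(A_n)\to1$ by the law of large numbers. For large $n$, define $z_n$ by $\PP(G>z_n)=\mu^{\otimes n}(A_n)$, so that $z_n\ge(1-o(1))\sqrt{2nh}$. The function
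\[
f_n=\E[G\,|\,G>z_n]\,\mathbf 1_{A_n}+\E[G\,|\,G\le z_n]\,\mathbf 1_{A_n^c}
\]
is bounded, and it is Gaussian dominated by Jensen's inequality. Its first value is at least $z_n$, and its second tends to $0$. We have $I(\nu^{\otimes n}\,|\,\mu^{\otimes n})=nI(\nu\,|\,\mu)$ by \cite[Lemma 2.12]{GLWY}. Thus \eqref{eq:TI} gives
\[
(1-o(1))\,2nh\le Cn\,I(\nu\,|\,\mu).
\]
Letting $n\to\infty$ and then $h\uparrow H(\nu\,|\,\mu)$ proves $\mathrm{LSI}(C)$.

Every admissible real function is an $L^1$ limit of bounded admissible ones. In setting (a), truncate and recenter. In setting (b), take conditional expectations with respect to finite partitions. By stationarity, the corresponding time integrals also converge in $L^1$. The remaining implications now follow.
\begin{itemize}
\item (1) $\Leftrightarrow$ (2): Lemma \ref{le:exp}, applied to $\mathbf X$, shows that \eqref{eq:TI} is equivalent to (2) for bounded $f$. The convex order is preserved under $L^1$ limits, so boundedness can be removed.

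\item (1) $\Rightarrow$ (3): For bounded admissible $f$, inequality \eqref{eq:TI} says that the generator of $\mathbf X$ plus $\theta f$ is at most $C\theta^2/4$ as a quadratic form. Hence
\[
\E\exp\Big(\theta\int_0^tf(\mathbf X_s)\dd s\Big)\le e^{Ct\theta^2/4},\qquad\theta\in\R.
\]
Fatou's lemma extends this to all admissible $f$. If $\Phi$ is admissible, so is $\langle v,\Phi\rangle$ for every unit vector $v$. Theorem \ref{th:vH} therefore applies to $(Ct/2)^{-1/2}\int_0^t\Phi(\mathbf X_s)\dd s$.

\item (3) $\Rightarrow$ $(\star_{K^2C})$: Take $m=1$ and average over $t$ with respect to the law of $\tau$. This gives (2) with $K^2C$ in place of $C$. \qedhere
\end{itemize}
\end{proof}

\end{document}
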